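\documentclass[12pt]{article}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=magenta,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{de}[equation]{Definition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{exemple}[equation]{Example}

\newcommand{\bG}{\mathbf{G}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\X}{\mathrm{X}}
\newcommand{\Y}{\mathrm{Y}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\Hc}{\mathrm{H}_c}
\newcommand{\rR}{\mathrm{R}}
\newcommand{\Rgc}{\mathrm{R}\Gamma_c}
\newcommand{\Hom}{\mathrm{Hom}}
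\newcommand{\ch}{\mathrm{ch}}
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\GU}{\mathrm{GU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\sR}{\mathscr{R}}

\begin{document}

\title{Coxeter orbits and Rickard complexes\\ in arbitrary defect}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the cohomology complex of the Coxeter Deligne--Lusztig variety on the unipotent $\ell$-blocks of $\GL_n(q)$, $\GU_{2n+1}(q)$, $\Sp_{2n}(q)$ and $\SO_{2n}^-(q)$, for every prime $\ell\nmid q$. It is a direct sum of Rickard complexes attached to an explicit height function on the simple modules. The same holds for $\SO_{2n+1}(q)$ if $\ell\neq 2$ and for $\GU_{2n}(q)$ if $\ell\nmid q+1$. For these groups this extends a theorem of Dudas from Brauer trees to blocks of arbitrary defect. We also show that no height function describes the complex of $\GU_6(q)$ when $\ell\geq 5$ divides $q+1$.
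\end{abstract}

\section*{Introduction}

Let $G=\bG^F$ be a finite reductive group over $\mathbb{F}_q$ and $\ell$ a prime not dividing $q$. A Coxeter element $c$ defines a Deligne--Lusztig variety $\Y(\dot c)$, whose rational cohomology is known from \cite{DL,Lu}. Over an $\ell$-adic ring $\Lambda$ there is a finer invariant, the perfect complex of $\Lambda G$-modules $\Rgc(\Y(\dot c),\Lambda)$.

Suppose that the order of $q$ modulo $\ell$ is the Coxeter number. The principal block is then described by a Brauer tree. Dudas \cite[Theorem B]{Du1} proved that the principal part of $\Rgc(\Y(\dot c),\Lambda)$ is a shift of Rickard's complex for that tree \cite{Ri}, provided that its cohomology is torsion-free. Type $A$ had been treated by Bonnaf\'e and Rouquier \cite{BR2}, and the hypothesis on torsion was later removed \cite{Du2,DR,Du3}. Coxeter varieties were used for other blocks of cyclic defect in \cite{CDR}. The recent papers \cite{Et3} and \cite{Mu} address different questions, namely disjointness of cohomology groups and cohomology at the boundary.

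Here we ask what becomes of Dudas's theorem when $\ell$ is arbitrary. There is no tree any more, and the defect groups need not be abelian. However, Rickard's construction uses the tree only through the distance of each edge to the exceptional vertex. Any function $\hgt$ from the simple modules to $\mathbb{Z}_{\geq 0}$ yields complexes $\sR_S$, one for each simple module $S$: one puts the projective cover $P_S$ in degree $\hgt(S)$ and resolves to the left, using in degree $i$ only projective modules of height at most $i$ (see Section \ref{s:rickard}). So the problem is to find the right height function, if there is one.

Let $G=G_n$ be a classical group of semisimple $\mathbb{F}_q$-rank $n$, and $e$ the sum of its unipotent block idempotents. Let $\gamma_n$ be the character of $e\Rgc(\Y(\dot c),\Lambda)[n]$, and $\Gamma_a$ the part of the Gelfand--Graev character of $\GL_a$ that lies in the unipotent blocks. Writing $\times$ for Harish-Chandra induction, we put
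\[ \Pi_n=\gamma_n+\Gamma_1\times\gamma_{n-1}+\cdots+\Gamma_n\times\gamma_0 .\]
We define $\hgt(S)$ to be the least $i$ such that $P_S$ occurs in one of the characters $\Gamma_{a_1}\times\cdots\times\Gamma_{a_i}\times\Pi_m$, and to be $n$ if there is no such $i$. It depends only on the Brauer character of $S$.

\begin{thmA}
Let $\ell$ be a prime not dividing $q$. Assume that one of the following holds:
\begin{itemize}
\item $G$ is $\GL_{n+1}(q)$, $\GU_{2n+1}(q)$, $\SO^-_{2n+2}(q)$ or $\Sp_{2n}(q)$;
\item $G=\SO_{2n+1}(q)$ and $\ell\neq 2$;
\item $G=\GU_{2n}(q)$ and $\ell\nmid q+1$.
\end{itemize}
Then there is a homotopy equivalence of complexes of $\Lambda G$-modules
\[ e\Rgc(\Y(\dot c),\Lambda)\ \simeq\ \bigoplus_S \sR_S^{\oplus m_S}[-n], \]
where the integers $m_S$ are the solution of the triangular system $\sum_S m_S[\sR_S]=\gamma_n$.
\end{thmA}

Thus both the terms and the differentials are obtained from the module category by an algebraic procedure. Nothing is assumed on the torsion, on the defect groups or on the defining characteristic. For these groups the theorem contains that of Dudas (Section \ref{s:cox}). We also obtain that
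\begin{itemize}
\item the indecomposable summands of the complex are summands of a tilting complex for $\Lambda Ge$;
\item $\Pi_n$, which is a signed sum of Deligne--Lusztig characters, is the character of a projective module;
\item a cuspidal simple module which is not orthogonal to $\gamma_n$ occurs in the mod-$\ell$ cohomology of $\Y(\dot c)$ in the middle degree only.
\end{itemize}

One would like Theorem A to hold, with a suitable height function, for all groups and all primes. This is false, and the condition imposed on $\GU_{2n}(q)$ cannot be dropped.

\begin{thmB}
Let $G=\GU_6(q)$ and assume that the $\ell$-part of $q+1$ is at least $4$. Then $e\Rgc(\Y(\dot c),\Lambda)[3]$ is not a direct sum of Rickard complexes for any height function.
\end{thmB}

Our method does not cover the split groups of type $D_n$, the exceptional groups, or $\SO_{2n+1}(q)$ at $\ell=2$. It does not show that the cohomology is torsion-free in general.

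Theorem A amounts to two inequalities: $P_S$ occurs in the complex only in degrees at least $n+\hgt(S)$, and $S$ occurs in the cohomology only in degrees at most $n+\hgt(S)$. For the first, we lift the formula defining $\Pi_n$ to distinguished triangles, using the tilting representations of Eteve \cite{Et2} and Zhu \cite{Zh}. For the second, we embed the Coxeter variety in a larger variety whose cohomology is orthogonal to $\Pi_n$, and argue by induction on the rank.

Section 1 collects the tools, and Section 2 introduces the height function. The two inequalities are proved in Sections 3 and 4. Section 5 deals with the Coxeter case and with Theorem B.

\section{Preliminaries}

We fix a large enough $\ell$-modular system $(K,\Lambda,k)$, with $\Lambda$ complete and $k=\overline{\mathbb{F}}_\ell$. A bar denotes reduction to $k$. A perfect complex $C$ over $\Lambda G$ or $kG$ has a character $[C]$, and a projective module is determined by its character. For a simple $kG$-module $S$, the multiplicity of its projective cover $P_S$ in the $i$-th term of the minimal complex representing $C$ is $\dim\Hom(\overline C,S[-i])$.

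\subsection{Rickard complexes}\label{s:rickard}

Let $A$ be a sum of blocks of a finite group over $\Lambda$, and let $\hgt$ be any function from the simple $\overline A$-modules to $\mathbb{Z}_{\geq0}$.

\begin{de}
The \emph{Rickard complex} $\sR_S$ is zero in degrees $>\hgt(S)$ and is $P_S$ in degree $\hgt(S)$. For $i<\hgt(S)$, its term of degree $i$ is a projective cover of the sum of the images of all maps $P_{S'}\to\mathrm{Ker}\,d^{i+1}$ with $\hgt(S')\leq i$, and $d^i$ is the resulting map.
\end{de}

These complexes generalize those of \cite{Ri} and define the perverse equivalences of Chuang and Rouquier \cite{ChR,CrR}. We say that a bounded complex $C$ of finitely generated projective $A$-modules is \emph{adapted} to $\hgt$ if
\begin{itemize}
\item[(R1)] $\hgt(S)\leq i$ whenever $P_S$ is a summand of $C^i$;
\item[(R2)] $\Hom(P_S,\rH^j(C))=0$ whenever $j>\hgt(S)$.
\end{itemize}
By Nakayama's lemma, (R2) holds for $C$ if and only if it holds for $\overline C$. Each $\sR_S$ is adapted by construction. The following converse is standard.

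\begin{prop}\label{p:adapted}
The complex $\sR=\bigoplus_S\sR_S$ is tilting. Any adapted complex $C$ is homotopy equivalent to a sum $\bigoplus_S\sR_S^{\oplus m_S}$, and the $m_S$ are determined by $[C]$.
\end{prop}

\begin{proof}
Let $C$ and $D$ be adapted. The complex $\Hom^\bullet(C,D)$ is filtered by the complexes $\Hom(C^i,D)[i]$, which have no cohomology in positive degrees. The same holds over $k$. Since $\overline A$ is symmetric, $\Hom^\bullet(\overline C,\overline D)$ is dual to $\Hom^\bullet(\overline D,\overline C)$. Hence its cohomology is concentrated in degree $0$, and so is that of $\Hom^\bullet(C,D)$.

The terms of $\sR_S$ other than $P_S$ have smaller height. So the $\sR_S$ generate the perfect complexes, their characters are triangular with respect to the $[P_S]$, and $\sR$ is tilting. The derived equivalence with $E=\mathrm{End}(\sR)$ sends $C$ to a perfect complex $M$ such that $\Hom(E,M[i])=\Hom(M,E[i])=0$ for $i>0$. The minimal representative of $M$ is then concentrated in degree $0$. Thus $C$ is a summand of a multiple of $\sR$.

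Finally $\sR_S$ is indecomposable. Indeed it is minimal, and its cycles in degrees $i<\hgt(S)$ lie in the radical, so no summand has its last term in such a degree.
\end{proof}

\subsection{Deligne--Lusztig varieties}\label{s:dl}

Let $\bB=\bT\bU$ be an $F$-stable Borel subgroup of $\bG$, with $\bT$ an $F$-stable torus, and let $W$ be the Weyl group, with length function $l$. A set $I$ of simple reflections, not necessarily $F$-stable, defines $W_I$, a parabolic subgroup $\bP_I$ and a Levi subgroup $\bL_I$. For a locally closed union $Z$ of double cosets of $\bB$, put
\[ \X(Z)=\{g\bB\mid g^{-1}F(g)\in Z\}. \]
The variety $\Y(\dot w)=\{g\bU\mid g^{-1}F(g)\in\bU\dot w\bU\}$ is a $\bT^{wF}$-torsor over $\X(w)=\X(\bB w\bB)$. We put $C_w=e\Rgc(\Y(\dot w),\Lambda)[l(w)]$. This is also the summand cut out by the principal block of $\bT^{wF}$ \cite[\S9]{BR1}. It is perfect, with character
\[ \rho_w=(-1)^{l(w)}\sum_\theta\rR_w(\theta),\]
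where $\theta$ runs over the characters of $\bT^{wF}$ of $\ell$-power order.

Let $\X(Z,Z')$ be the variety of pairs $(g\bB,g'\bB)$ with $g^{-1}g'\in Z$ and $g'^{-1}F(g)\in Z'$. The \emph{cyclic shift} $\X(Z,Z')\to\X(Z',F(Z))$ is a $G$-equivariant universal homeomorphism \cite{DL,BMi}.

Let $c$ be a Coxeter element and $\X=\X(c)$. We use the following results of Lusztig \cite[1.10, 2.5--2.10, 6.1]{Lu}.
\begin{itemize}
\item[(L1)] The cohomology of $\X$ does not depend on $c$, and $\bigoplus_i\Hc^i(\X,K)$ is multiplicity-free.
\item[(L2)] $\X$ lies in the open Schubert cell and is isomorphic to $\{u\in\bU\mid u^{-1}F(u)\in\prod_\beta(\bU_\beta\smallsetminus\{1\})\}$. Here $\beta$ runs over ordered representatives, determined by $c$, of the $F$-orbits of simple roots.
\item[(L3)] Let $\bL\bV$ be a maximal $F$-stable standard parabolic subgroup and $\X_L$ the Coxeter variety of $\bL$. The natural $L$-equivariant map $\pi:V\backslash\X\to\X_L$ is a trivial $\mathbb{G}_m$-bundle, and ${}^*\rR_L^G\Hc^i(\X,K)\simeq\Hc^{i-1}(\X_L,K)\oplus\Hc^{i-2}(\X_L,K)$.
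\end{itemize}
In (L3) the sheaves $\rR^1\pi_!\Lambda$ and $\rR^2\pi_!\Lambda$ are constant of rank one, and the formula over $K$ shows that $L$ acts trivially on them. Therefore the composition factors of ${}^*\rR_L^G\Hc^i(\X,k)$ are among those of $\Hc^{i-1}(\X_L,k)$ and $\Hc^{i-2}(\X_L,k)$.

\subsection{The Hecke category}\label{s:hecke}

Let $\mathscr{H}$ be the completed category of $\bU$-biequivariant complexes of $k$-sheaves on $\bG$ with unipotent monodromy \cite{BY,BeR1}. It is a monoidal triangulated Krull--Schmidt category with bounded graded Hom spaces. Every $\bB$-biequivariant constructible complex defines an object of $\mathscr{H}$. We write convolution as a product.

There are standard objects $\Delta_w$ for $w\in W$. The unit is $\Delta_1$, and its endomorphism ring $R$ is the completion of $k[X_*(\bT)]=\bigoplus_\lambda k e^\lambda$ at the augmentation ideal. So $R$ acts functorially on every object, on the left and on the right. We need the following facts from \cite{BeR1,BeR2}.

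\begin{itemize}
\item[(H1)] The $\Delta_w$ are invertible, and $\Delta_x\Delta_y\simeq\Delta_{xy}$ if $l(xy)=l(x)+l(y)$. Tilting objects are stable under convolution and have no higher extensions. The indecomposable tilting object $\Xi_I$ with support $\bP_I$ is filtered by the $\Delta_w$, $w\in W_I$, each occurring once. It satisfies $\Delta_w\Xi_I\simeq\Xi_I\simeq\Xi_I\Delta_w$ for $w\in W_I$.
\item[(H2)] For a simple reflection $s$ with coroot $\alpha^\vee$ there is a triangle
\[\Delta_s\longrightarrow\Xi_s\longrightarrow\Delta_1\overset{\partial}{\longrightarrow}\Delta_s[1],\qquad\text{with}\quad \partial\circ(e^{\alpha^\vee}-1)=0.\]
The last equality holds because $\Hom(\Delta_1,\Delta_s[1])$ is the stalk $R/(e^{\alpha^\vee}-1)$ of the costandard object $\nabla_s$ on $\bB$.
\item[(H3)] Suppose that $\bL_I$ is a product of general linear groups. On tilting objects supported on $\bP_I$, Soergel's functor to $R$-bimodules is monoidal and fully faithful. It sends $\Xi_J$ to $R\otimes_{R^{W_J}}R$ for $J\subset I$.
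\end{itemize}
If $s\notin I$ commutes with $I$, then $\Delta_s\Xi_I\simeq\Xi_I\Delta_s$. Indeed $\Delta_s\Xi_I\Delta_s^{-1}$ is an indecomposable tilting object with support $\bP_I$.

The link with $G$ is the triangulated functor $\ch:\mathscr{H}\to D^b(kG)$ of Eteve and Zhu. Up to a fixed shift, it is the direct image with compact support to the quotient of $\bG$ by $F$-conjugation, which is the classifying stack of $G$. The next two facts are proved in \cite{Et1,Et2} and \cite[\S4.4]{Zh}.
\begin{itemize}
\item[(H4)] $\ch(\Delta_w)\simeq\overline C_w$, and $\ch$ sends tilting objects to finitely generated projective modules in degree $0$.
\item[(H5)] There are functorial isomorphisms $\ch(\cF\cG)\simeq\ch(\cG\, F(\cF))$. Here $F$ acts on $\mathscr{H}$ by an autoequivalence, with $F(\Delta_w)\simeq\Delta_{F(w)}$ and $F(\Xi_I)\simeq\Xi_{F(I)}$.
\end{itemize}
Two more properties follow from the definition of $\ch$.
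\begin{itemize}
\item[(H6)] The left action of $e^\lambda$ and the right action of $e^{F(\lambda)}$ agree on $\ch(\cF)$, since $\ch$ factors through the quotient by $F$-conjugation under $\bT$.
\item[(H7)] For $M\in D^b(kG)$, let $\cL_M$ be the complex on $\bG$, equivariant for $F$-conjugation, with stalk $M$ at $1$. By adjunction, $\Hom^\bullet(\ch(\cF),M)$ is a shift of $\Hom^\bullet(\cF,\mathrm{Av}_*\cL_M)$, where $\mathrm{Av}_*$ is averaging under left translation by $\bU$.
\end{itemize}

\section{A height function for classical groups}

\subsection{The groups}\label{s:groups}

From now on $G=G_n$ belongs to one of the six families below. We choose representatives $s_1,\ldots,s_n$ of the $F$-orbits of simple reflections. In the usual coordinates, $s_i$ has coroot $\varepsilon_i-\varepsilon_{i+1}$ for $i<n$. The table gives the coroot $\alpha_n^\vee$ of $s_n$ and defines two integers $t$ and $\kappa$.
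\[
\begin{array}{l|l|c|c|c}
 & G_n & \alpha_n^\vee & t & \kappa\\ \hline
\text{first kind} & \GL_{n+1}(q),\ \GU_{2n+1}(q),\ \SO^-_{2n+2}(q) & \varepsilon_n-\varepsilon_{n+1} & n+1 & 1\\ \hline
 & \Sp_{2n}(q) & \varepsilon_n & n & 1\\
\text{second kind} & \SO_{2n+1}(q) & 2\varepsilon_n & n & 2\\
 & \GU_{2n}(q) & \varepsilon_n-\varepsilon_{n+1} & n & q+1
\end{array}
\]
The hypothesis of Theorem A is that $\ell\nmid q\kappa$. \emph{We assume it until Section \ref{s:counter}.}

The reflections $s_1,\ldots,s_{t-1}$ generate a symmetric group $\mathfrak{S}_t$. The Frobenius acts on $W$ with order at most $2$, and the Dynkin diagram shows the following.
\begin{itemize}
\item[$(*)$] Let $i\leq t-2$. If $G$ is not unitary, then $F(s_i)=s_i$. If $G$ is unitary, then $F(s_i)$ is distinct from $s_1,\ldots,s_n$ and commutes with them.
\end{itemize}
We put $c_a=s_as_{a+1}\cdots s_n$, so that $c=c_1$ and $c_{n+1}=1$. We write $\X_n=\X(c)$ and $C=C_c$.

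The maximal standard Levi subgroups are the $\GL_a(q^\delta)\times G_{n-a}$ for $1\leq a\leq n$, where $\delta=2$ for unitary groups and $\delta=1$ otherwise. The Harish-Chandra induction of $\phi\otimes\chi$ from such a subgroup is denoted by $\phi\times\chi$.

\subsection{The characters $\Pi_n$}

Let $\gamma_n=\rho_c=[C]$. For $\GL_a(q^\delta)$ let
\[\Gamma_a=\frac1{a!}\sum_{w\in\mathfrak{S}_a}\rho_w .\]
This is the part of the Gelfand--Graev character lying in the unipotent blocks \cite[10.7]{DL}. It is therefore projective, and its Harish-Chandra restrictions are the $\Gamma_b\otimes\Gamma_{a-b}$ \cite{DM}. For a composition $\nu=(a_1,\ldots,a_i)$, possibly empty, we write $|\nu|=\sum a_j$, $\#\nu=i$, $\nu!=\prod a_j!$ and $\Gamma_\nu=\Gamma_{a_1}\times\cdots\times\Gamma_{a_i}$.

\begin{de}
We put $\Pi_n=\sum_{a=0}^n\Gamma_a\times\gamma_{n-a}$, where the term $a=0$ is $\gamma_n$. The \emph{height} $\hgt(S)$ of a simple $kGe$-module $S$ is the least value of $\#\nu$ such that $[P_S]$ has a non-zero coefficient in $\Gamma_\nu\times\Pi_{n-|\nu|}$. If there is no such $\nu$, we put $\hgt(S)=n$.
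\end{de}

For $\GL_{n+1}(q)$, sorting permutations by the length of the cycle through $n+1$ gives Newton's identity
\begin{equation}\label{e:newton}
\Pi_n=(n+1)\,\Gamma_{n+1}.
\end{equation}
For the other groups, $\Pi_n$ is so far only an integral combination of the $[P_S]$.

\begin{lem}\label{l:res}
The Harish-Chandra restriction of $\Pi_n$ to $\GL_a(q^\delta)\times G_{n-a}$ has the form $\phi\otimes\Pi_{n-a}$ for some class function $\phi$.
\end{lem}

\begin{proof}
For linear groups this follows from \eqref{e:newton}. In the other cases the relative Weyl group has type $B_n$, and we apply the Mackey formula to $\Gamma_b\times\gamma_{n-b}$. The proper Harish-Chandra restrictions of $\gamma_{n-b}$ vanish, because Coxeter tori are elliptic. Hence the result is zero if $b<a$. If $b\geq a$, the only double cosets which contribute correspond to the subgroups $\GL_i\times\GL_{b-a}\times\GL_{a-i}$ of $\GL_b$, for $0\leq i\leq a$. The characters $\Gamma_j$ and $\gamma_m$ are stable under the automorphisms induced by the relative Weyl group. The restriction is thus
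\[ \Big(\sum_{i=0}^a\Gamma_i\times\Gamma_{a-i}\Big)\otimes\big(\Gamma_{b-a}\times\gamma_{n-b}\big).\]
The first factor does not depend on $b$, and we sum over $b$.
\end{proof}

\section{The terms of the complex}

In this section we prove (R1) for $C$. We may assume $n\geq1$. We pass from $C$ to projective modules by replacing standard objects with tilting objects, one node of the Dynkin diagram at a time. Related categorifications, of Newton's identities and of traces of Coxeter braids, appear in link homology \cite{QW,GW}.

\subsection{Newton triangles}

Let $\mu$ be a non-empty composition with $|\mu|\leq t$. It defines a Young subgroup $W_\mu$ of $\mathfrak{S}_{|\mu|}\subset\mathfrak{S}_t$ and a tilting object $\Xi_\mu$, to which (H3) applies. We put
\[ B(\mu)=\ch(\Xi_\mu\,\Delta_{c_{|\mu|}}).\]
This is a perfect complex of $kG$-modules, and $B(1)=\overline C$.

\begin{lem}\label{l:triangle}
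Let $\mu=(\nu,a)$ with $|\mu|<t$. There is a distinguished triangle
\[ B'\longrightarrow B(\nu,a+1)\longrightarrow B(\nu,a,1)\longrightarrow B'[1] \]
in which $B'$ is an iterated extension of $a$ copies of $B(\nu,a)$.
\end{lem}

\begin{proof}
Put $b=|\mu|$ and $\mu^+=(\nu,a+1)$. The minimal representatives $x$ of the cosets $W_\mu\backslash W_{\mu^+}$ are $1$ and the $a$ elements $s_bu$, where $u\in\{1,\ s_{b-1},\ \ldots,\ s_{b-1}\cdots s_{b-a+1}\}$.

Filter $\Xi_{\mu^+}$ by its restrictions to the strata $\bB W_\mu x\bB$, extended by zero. We claim that the piece attached to $x$ is $\Xi_\mu\Delta_x$. By (H3), $\Xi_{\mu^+}$ is a summand of $\Xi_\mu\Xi_{\mu^+}$. By (H1), the $x$-piece of the latter is an iterated extension of the objects $\Xi_\mu\Delta_{wx}\simeq\Xi_\mu\Delta_x$ for $w\in W_\mu$. These extensions split, since $\Xi_\mu$ has no self-extensions and $\Delta_x$ is invertible. The $x$-piece of $\Xi_{\mu^+}$ is therefore a multiple of the indecomposable object $\Xi_\mu\Delta_x$. The standard multiplicities show that this multiple is $1$.

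Now convolve with $\Delta_{c_{b+1}}$ and apply $\ch$. The closed stratum $x=1$ gives $B(\nu,a,1)$. For $x=s_bu$ the element $u$ commutes with $c_{b+1}$, so we obtain
\[ \ch(\Xi_\mu\Delta_{c_b}\Delta_u)\simeq\ch(\Delta_{F(u)}\Xi_\mu\Delta_{c_b}) \]
by (H5). If $G$ is not unitary, then $F(u)=u\in W_\mu$ by $(*)$, and this is $B(\mu)$ by (H1). If $G$ is unitary, then $\Delta_{F(u)}$ commutes with $\Xi_\mu\Delta_{c_b}$ by $(*)$. A second application of (H5) gives $\ch(\Delta_u\Xi_\mu\Delta_{c_b})\simeq B(\mu)$.
\end{proof}

By (H1), (H4) and transitivity of induction we have $[B(\nu,1)]=\nu!\,\Gamma_\nu\times\gamma_{n-|\nu|}$. The lemma then gives, by induction on $a$,
\begin{equation}\label{e:class}
[B(\nu,a)]=\nu!\,(a-1)!\,\sum_{j=0}^{a-1}\Gamma_\nu\times\Gamma_j\times\gamma_{n-|\nu|-j}.
\end{equation}

\subsection{The last node}

\begin{prop}\label{p:last}
Let $\mu=(\nu,a)$ with $|\mu|=t$. Then $\Gamma_\nu\times\Pi_{n-|\nu|}$ is the character of a projective module. If $S$ is simple and $\Hom(B(\mu),S[-i])\neq0$, then $\hgt(S)\leq i+\#\nu$.
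\end{prop}

\begin{proof}
If $G$ is of the first kind, $B(\mu)=\ch(\Xi_\mu)$ is a projective module by (H4). By \eqref{e:class} its character is $\nu!(a-1)!\,\Gamma_\nu\times\Pi_{n-|\nu|}$, and both assertions follow.

Let $G$ be of the second kind, and write $\Xi=\Xi_\mu$. By (H2) and (H4), $B(\mu)$ is represented by a complex of projective modules $\ch(\Xi\,\Xi_{s_n})\to\ch(\Xi)$ in degrees $0$ and $1$. Let $B^0\to B^1$ be the minimal representative. We have $[\ch(\Xi)]=\nu!\,a!\,\Gamma_\nu\times\Gamma_a\times\gamma_0$, so \eqref{e:class} reads
\begin{equation}\label{e:pi}
\nu!\,(a-1)!\ \Gamma_\nu\times\Pi_a=[B^0]+\Big(\frac1a[\ch(\Xi)]-[B^1]\Big).
\end{equation}
It is enough to show that every $[P_S]$ has a non-negative coefficient in the bracket. Indeed $\Gamma_\nu\times\Pi_a$ is then projective and involves every summand of $B^0$. The summands of $B^1$ occur in $\Gamma_\mu\times\Pi_0$, so they have height at most $\#\nu+1$.

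Fix $S$ and put $M=\Hom(\ch(\Xi),S)$. The right action on $\Xi$ makes $M$ a finite-dimensional $R$-module. Let $z=e^{\varepsilon_n}$. The multiplicity of $P_S$ in $B^1$ is the dimension of $\Hom(B(\mu)[1],S)$. The map $\partial$ embeds this space in $M$, and by (H2) its image is killed by $e^{\alpha_n^\vee}-1$.

The element $e^{\alpha_n^\vee}$ acts on $M$ as $z^\kappa$. This is clear for $\Sp_{2n}$ and $\SO_{2n+1}$. For $\GU_{2n}$, the cocharacter $\varepsilon_{n+1}$ is fixed by $W_\mu$, so its left and right actions on $\Xi$ agree. Since $F(\varepsilon_{n+1})=-q\varepsilon_n$, it acts on $M$ as $z^{-q}$ by (H6), and $e^{\alpha_n^\vee}$ acts as $z^{q+1}$. Now $z$ is unipotent on $M$ and $\ell\nmid\kappa$, so $z^\kappa-1$ and $z-1$ have the same kernel. We are reduced to proving
\begin{equation}\label{e:jordan}
\dim\mathrm{Ker}(z-1\,|\,M)\leq\frac1a\dim M.
\end{equation}

We compute $\Hom(\ch(\Xi\,\Xi),S)$ in two ways. The ring $R$ acts on $\Xi\,\Xi$ on the right, and also in the middle, between the two factors. By (H3) we have $\Xi\,\Xi\simeq\Xi^{\oplus\mu!}$, so the right action gives the module $M^{\oplus\mu!}$. Put $R'=R^{W_\mu}$, over which $R$ is free. The bimodule of $\Xi\,\Xi$ is $R\otimes_{R'}R\otimes_{R'}R$. Hence $\Xi\,\Xi\simeq\Xi\otimes_{R'}R$, with the middle action on the last factor, and the middle action gives the module $\Hom_{R'}(R,M)$.

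By functoriality, the isomorphism $\ch(\Xi\,\Xi)\simeq\ch(\Xi\,F(\Xi))$ of (H5) turns the right action of $z$ into the middle action. If $G$ is split, then $F(\Xi)\simeq\Xi$. If $G$ is unitary, then $F(W_\mu)$ fixes $\varepsilon_n$. The middle action of $z$ on $\Xi\,F(\Xi)$ is then the right action, and $\Xi\,F(\Xi)\simeq F(\Xi)\,\Xi$ by (H3), so we may apply (H5) once more. In all cases $M^{\oplus\mu!}\simeq\Hom_{R'}(R,M)$ as $k[z]$-modules, and so
\[ \mu!\,\dim\mathrm{Ker}(z-1\,|\,M)=\dim\Hom_{R'}\big(R/(z-1),M\big).\]
Elementary symmetric functions in $a$ variables specialize to those in $a-1$ variables. Thus $R'$ maps onto the invariants of $W_{(\nu,a-1)}$ in $R/(z-1)$, and $R/(z-1)$ is generated over $R'$ by $\mu!/a$ elements. This proves \eqref{e:jordan}.
\end{proof}

\begin{cor}\label{c:R1}
The character $\Pi_n$ is projective, and the minimal complex representing $C$ satisfies \emph{(R1)}.
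\end{cor}

\begin{proof}
The first assertion is the case $\mu=(t)$ of Proposition \ref{p:last}. For the second, we show by descending induction on $|\nu|+a$ that
\[ \Hom(B(\nu,a),S[-i])\neq0\quad\Longrightarrow\quad\hgt(S)\leq i+\#\nu .\]
For $|\nu|+a=t$ this is Proposition \ref{p:last}. Otherwise we may take $i$ minimal, and we use Lemma \ref{l:triangle}. By minimality, the long exact sequences of the filtration of $B'$ show that $\Hom(B',S[-i])\neq0$. Hence $\Hom(B(\nu,a+1),S[-i])$ or $\Hom(B(\nu,a,1),S[-i+1])$ is non-zero. In both cases the induction hypothesis gives $\hgt(S)\leq i+\#\nu$. The case of $B(1)=\overline C$ is (R1).
\end{proof}

\section{The cohomology of the complex}

Let $Q_n$ be the projective $kG_n$-module with character $\Pi_n$. Condition (R2) will follow from the next statement.

\begin{prop}\label{p:middle}
We have $\Hom(Q_n,\Hc^j(\X_n,k))=0$ for $j>n$.
\end{prop}

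We call $G_n$ \emph{small} if $n\leq1$ or if it is one of $\Sp_4(q)$, $\SO_5(q)$, $\GU_4(q)$, $\GU_6(q)$. Small groups will be treated directly, and the others by induction.

\subsection{A vanishing lemma}

For $1\leq a\leq t$, let $\bP_a$ be the parabolic subgroup attached to $\{s_1,\ldots,s_{a-1}\}$, and put
\[ E_a=\X(\bP_a\,c_a\,\bB).\]
Thus $E_1=\X_n$. These varieties are the analogues of the complexes $B(a)$, with a constant sheaf in place of the tilting object. For $\GU_{2n+1}(q)$, the variety $E_t$ is a flag bundle over the closed stratum studied by Vollaard and Wedhorn \cite{VW}.

\begin{lem}\label{l:vanish}
If $G_n$ is not small, then $\Hom(Q_n,\Hc^j(E_t,k))=0$ for all $j$.
\end{lem}

\begin{proof}
Put $I_0=\{s_1,\ldots,s_{t-1}\}$. Let $I_1=F(\{s_1,\ldots,s_{t-2}\})$ if $G$ is unitary, and $I_1=\varnothing$ otherwise. Put $I=I_0\cup I_1$. Then
\begin{equation}\label{e:meet}
W_I\cap yW_Iy^{-1}\neq1\qquad\text{for all }y\in W.
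\end{equation}
For linear groups $W_I=W$. For symplectic and orthogonal groups, $W$ consists of signed permutations of $t\geq3$ letters, $W_I=\mathfrak{S}_t$, and two of the signs of $y$ agree. For unitary groups, $W_I$ is the Young subgroup of type $(n+1,n)$ with $n\geq2$, or of type $(n,1,n-1)$ with $n\geq4$. Its first block has more elements than there are blocks, which gives \eqref{e:meet}.

\smallskip\noindent\emph{Step 1: reduction.} Let $\cF=\Xi_{I_0}$ for the first kind, and $\cF=\Xi_{I_0}\Xi_{s_n}$ for the second. By \eqref{e:class}, $(t-1)!\,\Pi_n$ equals $[\ch(\cF)]$ or $[\ch(\cF)]-\frac{n-1}{n}[\ch(\Xi_{I_0})]$ respectively. So $Q_n$ is a summand of $\ch(\cF)$. Put $\cF'=\Xi_{I_1}\cF$. We have $\cF\Delta_w\simeq\cF$ for $w\in F(W_{I_1})$. By (H1), (H4) and (H5), the projective module $\ch(\cF')$ is thus a non-zero multiple of $\ch(\cF)$. Moreover $\Delta_s\cF'\simeq\cF'$ for all $s\in I$.

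On the other side, $E_t$ is $\X(\bP_{I_0})$ for the first kind, and $\X(\bP_{I_0}\bP_{s_n})\smallsetminus\X(\bP_{I_0})$ for the second. Let $Z_0$ be one of the closed sets $\bP_{I_0}$, $\bP_{I_0}\bP_{s_n}$ which occur, and put $Z=\bP_{I_1}Z_0$. Since $Z_0$ is stable under $F(\bP_{I_1})$ on the right, a cyclic shift turns $\X(Z)$ into a bundle of flag varieties over $\X(Z_0)$. So these two varieties have the same composition factors in their cohomology. It is therefore enough to prove that
\[ \Hom^\bullet(\ch(\cF'),M)=0,\qquad\text{where } M=\Rgc(\X(Z),k).\]
Note that $Z$ is smooth, closed, and stable under $\bP_I$ on the left.

\smallskip\noindent\emph{Step 2: a category orthogonal to $\cF'$.} Let $\mathscr{N}$ be the triangulated subcategory of $\mathscr{H}$ generated by the $\bB$-biequivariant complexes which are left $\bP_s$-equivariant for some $s\in I$. It is stable under Verdier duality. For such a generator $\cG$ we have $\Delta_s\cG\simeq\cG[-1]$, whereas $\Delta_s\cF'\simeq\cF'$. As $\Delta_s$ is invertible, the bounded graded space $\Hom^\bullet(\cF',\cG)$ is isomorphic to its own shift, hence zero. Thus $\Hom^\bullet(\cF',\mathscr{N})=0$.

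By (H7) it remains to show that $\mathrm{Av}_*\cL_M\in\mathscr{N}$. The variety $\X(Z)$ is smooth and projective, so $M$ is self-dual up to a shift. We may therefore consider $\mathrm{Av}_!\cL_M$ instead.

\smallskip\noindent\emph{Step 3: the Mackey filtration} (compare \cite{MV}). The complex $\mathrm{Av}_!\cL_M$ is a shift of the direct image with compact support of $k$ under the map
\[ \{(g,u,x\bB)\in\bG\times\bU\times\bG/\bB\mid x^{-1}ugF(x)\in Z\}\longrightarrow\bG,\qquad (g,u,x\bB)\longmapsto g. \]
On the Schubert cell of $w$, write $x=v\dot w$ with $v\in\bU$ and replace $u$ by $v^{-1}u$. The condition becomes $\dot w^{-1}ugF(v)F(\dot w)\in Z$. This shows that $\mathrm{Av}_!\cL_M$ is filtered by shifts of the complexes
\[ k_{\bB w\bB}*k_Z*k_{\bB F(w)^{-1}\bB}\qquad(w\in W),\]
where $*$ denotes convolution over $\bB$. Write $w=w_1yw_2$, with $w_1,w_2\in W_I$, with $y$ minimal in its double coset, and with lengths adding up. The factor $w_2$ only shifts $k_Z$. By \eqref{e:meet} and Kilmoyer's theorem there is $s\in I\cap yIy^{-1}$. Then $\bB y\bP_I$ is stable under $\bP_s$ on the left, so $k_{\bB y\bB}*k_Z*k_{\bB F(w)^{-1}\bB}$ lies in $\mathscr{N}$. Finally, for $s'\in I$ the triangle $k_{\bB s'\bB}*\cG\to k_{\bP_{s'}}*\cG\to\cG$ shows that convolving with the factors of $w_1$ keeps us in $\mathscr{N}$.
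\end{proof}

\subsection{Small groups}

\begin{lem}\label{l:torsion}
If $G_n$ is small, then $\Hc^\bullet(\X_n,\Lambda)$ is torsion-free.
\end{lem}

\begin{proof}
For $n\leq1$, $\X_n$ is a point or a smooth curve. The groups $\SO_5$ and $\Sp_4$ have the same Coxeter variety. So let $G$ be $\Sp_4(q)$, $\GU_4(q)$ or $\GU_6(q)$, and let $\bL\bV$ be the parabolic subgroup with $L=\GL_n(q^\delta)$. Its radical $\bV$ is a vector space of matrices. As in \cite{BR2,Du2}, we decompose the cohomology under the characters of $V$.

Use (L2), with the factor $\bU_{\alpha_n}$ first, and write $u=vx$ with $v\in\bV$ and $x\in\bU\cap\bL$. The conditions are $x\in\X_L$ and $v^{-1}F(v)\in x(\bU_{\alpha_n}\smallsetminus\{1\})x^{-1}$. Up to universal homeomorphism, $\X_L$ is the complement $\Omega$ of the $\mathbb{F}_{q^\delta}$-rational hyperplanes in $\mathbb{P}^{n-1}$. At the point $y=(y_1:\cdots:y_{n-1}:1)$ of $\Omega$, the line $x\bU_{\alpha_n}x^{-1}$ is spanned by the matrix $(y_iy_j)$ for $\Sp_4$, and by $(y_iy_j^q)$ for unitary groups. Hence
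\[ \Rgc(\X_n,\Lambda)\simeq\bigoplus_f\Rgc\big(\Omega\times\mathbb{G}_m,\ \cL_\psi(\xi f(y))\big).\]
Here $\cL_\psi$ is an Artin--Schreier sheaf, $\xi$ is the coordinate on $\mathbb{G}_m$, and $f$ runs over the rational quadratic, respectively Hermitian, forms in $n$ variables.

The hyperplane complement $\Omega$ has torsion-free cohomology. This settles the summands where $f=0$ or where $f$ has no zero on $\Omega$. In the remaining cases the divisor $D$ of $f$ in $\Omega$ is smooth. It is either a pair of points, or a plane Hermitian curve with its $\mathbb{F}_{q^2}$-points removed. The Fourier transform on $\mathbb{A}^1$ exchanges the $!$- and $*$-extensions of the constant sheaf on $\mathbb{G}_m$. So integration over $\xi$ gives $\rR j_*\Lambda[-1]$, where $j:\Omega\smallsetminus D\to\Omega$. The summand is therefore dual, up to a shift, to the relative cohomology of $(\Omega,D)$. We must check that the maps $\rH^i(\Omega,\Lambda)\to\rH^i(D,\Lambda)$ have torsion-free cokernels.

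This is clear for $i=0$. Let $i=1$, so that $D$ is the Hermitian curve. The image is spanned by Kummer classes of units, so the residue map embeds it in the module of divisors of degree zero supported on the removed points. The quotient of the equations of the tangents at two such points $x,x'$ is a unit on $\Omega$, with divisor $(q+1)(x-x')$. Since $\ell\nmid q+1$, the embedding is onto. So the image is a direct summand of $\rH^1(D,\Lambda)$.
\end{proof}

\begin{lem}\label{l:small}
Proposition \ref{p:middle} holds if $G_n$ is small.
\end{lem}

\begin{proof}
By Lemma \ref{l:torsion} it suffices to show that $\Pi_n$ is orthogonal to $\Hc^{n+j}(\X_n,K)$ for $j\geq1$. Let $b_{m,j}$ be the number of irreducible constituents of $\Hc^{m+j}(\X_m,K)$. The only unipotent constituent of $\Gamma_a$ is the Steinberg character, which occurs in the middle degree for $\GL_a$. Hence (L1) and (L3) give
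\[ (-1)^j\big\langle\Pi_n,\Hc^{n+j}(\X_n,K)\big\rangle=b_{n,j}+\sum_{m<n}(b_{m,j}-b_{m,j-1}).\]
This vanishes provided that $b_{m,j}=b_{m-1,j-1}$ for $1\leq m\leq n$ and $j\geq1$. For $m=1$ this says $b_{1,1}=b_{0,0}=1$. By \cite[7.3]{Lu}, the sequence $(b_{m,0},\ldots,b_{m,m})$ is $(1,1)$ in type $A_1$, $(2,1,1)$ in type $B_2$, $(1,1,1)$ in type ${}^2A_3$ and $(2,1,1,1)$ in type ${}^2A_5$. This gives the other cases.
\end{proof}

\subsection{Proof of Theorem A}

\begin{proof}[Proof of Proposition \ref{p:middle}]
We argue by induction on $n$, and by Lemma \ref{l:small} we may assume that $G_n$ is not small. For a $G$-variety $E$, let $\tau(E)$ be the largest $j$ such that $\Hom(Q_n,\Hc^j(E,k))\neq0$, or $-\infty$ if there is none. Suppose that $N=\tau(\X_n)>n$. We show that
\begin{equation}\label{e:tau}
\tau(E_a)=N+(a-1)(a-2)\qquad\text{for }1\leq a\leq t.
\end{equation}
For $a=t$ this will contradict Lemma \ref{l:vanish}.

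Assume \eqref{e:tau} for some $a<t$. The coset decomposition used in Lemma \ref{l:triangle} partitions $E_{a+1}$ into $\X(\bP_ac_{a+1}\bB)$ and the strata $\X(\bP_ac_au\bB)$, where $u\in\{1,\ s_{a-1},\ \ldots,\ s_{a-1}\cdots s_1\}$. The last of these strata is open.

By $(*)$, one cyclic shift, or two if $G$ is unitary, turns $\X(\bP_ac_au\bB)$ into $\X(\bB u\bB,\bP_ac_a\bB)$. As $u\in\mathfrak{S}_a$, the latter is a bundle of affine spaces of dimension $l(u)$ over $E_a$. So the open stratum has $\tau=N+a(a-1)$, and the other strata of this form have $\tau\leq N+a(a-1)-2$.

The cohomology of $\X(\bP_ac_{a+1}\bB)$ is Harish-Chandra induced, from $\GL_a(q^\delta)\times G_{n-a}$, from that of the product of the flag variety of $\GL_a$ with $\X_{n-a}$. By Lemma \ref{l:res}, each indecomposable summand of the restriction of $Q_n$ has the form $P\otimes P'$ with $P'$ a summand of $Q_{n-a}$. By induction on $n$, this stratum has
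\[ \tau\leq a(a-1)+n-a\leq N+a(a-1)-2.\]
The long exact sequence of the open stratum now gives $\tau(E_{a+1})=N+a(a-1)$, which is \eqref{e:tau} for $a+1$.
\end{proof}

\begin{proof}[Proof of Theorem A]
The case $n=0$ is trivial. By Proposition \ref{p:adapted} and Corollary \ref{c:R1}, it remains to prove (R2). Let $Q_\nu$ be the projective $kG$-module with character $\Gamma_\nu\times\Pi_{n-|\nu|}$. We claim that
\begin{equation}\label{e:R2}
\Hom(Q_\nu,\Hc^j(\X_n,k))=0\qquad\text{for }j>n+\#\nu .
\end{equation}
For empty $\nu$ this is Proposition \ref{p:middle}. Let $\nu=(a,\nu')$ and $L=\GL_a(q^\delta)\times G_{n-a}$. By \eqref{e:newton} and Proposition \ref{p:middle} for linear groups, the module with character $\Gamma_a$ maps to the cohomology of the Coxeter variety of $\GL_a(q^\delta)$ only in degrees $\leq a-1$. By induction and the K\"unneth formula, its tensor product with $Q_{\nu'}$ maps to $\Hc^j(\X_L,k)$ only if $j\leq n-1+\#\nu'$. Adjunction and the consequence of (L3) noted in Section \ref{s:dl} give \eqref{e:R2}.

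Let $T_\ell$ be the Sylow $\ell$-subgroup of $\bT^{cF}$. We have $\Rgc(\X_n,k)[n]\simeq\overline C\otimes^{\mathrm{L}}_{kT_\ell}k$, and a non-zero $kT_\ell$-module has non-zero coinvariants. So $\Hom^\bullet(Q_\nu,\overline C)$ and $\Hom^\bullet(Q_\nu,\Rgc(\X_n,k)[n])$ have the same top degree. By \eqref{e:R2} this degree is at most $\#\nu$. This is (R2) for every $S$ of height less than $n$. For $\hgt(S)=n$ it holds because $\Y(\dot c)$ has dimension $n$.
\end{proof}

The first two consequences listed in the introduction follow from Proposition \ref{p:adapted} and Corollary \ref{c:R1}. For the third, if $S$ is cuspidal, then $[P_S]$ has the same coefficient in $\Pi_n$ as in $\gamma_n$. When this coefficient is non-zero, $S$ has height $0$. By (R2) it does not occur above the middle degree, and by (R1) the complex vanishes below it.

\section{Examples and a counterexample}

\subsection{Brauer trees}\label{s:cox}

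Suppose that the order of $q$ modulo $\ell$ is the Coxeter number. The Brauer tree of the principal block is known \cite{FS,HLM}. Each branch leaving the exceptional vertex has successive vertices $\chi_0,\chi_1,\ldots$, with $\chi_j$ occurring in $\Hc^{n+j}(\X_n,K)$. Let $S_j$ be the edge arriving at $\chi_j$, and $P_j$ its projective cover.

By (R2) we have $\hgt(S_j)\geq j$. The $j$-th term of the minimal complex of $C$ contains $\chi_j$, so it has $P_j$ or $P_{j+1}$ as a summand. By (R1) the summand is $P_j$, and $\hgt(S_j)=j$. Our height is thus the height in the tree. Green's walk around the tree then gives
\[\sR_{S_j}=(P_0\to P_1\to\cdots\to P_j).\]
Each of these complexes occurs once in $C$, by (L1). This recovers \cite[Theorem B]{Du1} for the groups of Theorem A, with no hypothesis on torsion.

\begin{exemple}
For other primes, even with cyclic defect, the height need not be a distance in the tree. Let $G=\GL_3(q)$ and let $\ell$ be an odd prime dividing $q+1$. The principal block has two simple modules $k$ and $S$, of heights $2$ and $0$. Its part of $C$ is $\sR_k=(P_S\to P_S\to P_k)$, in which the same projective module occurs in two degrees.
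\end{exemple}

\subsection{Proof of Theorem B}\label{s:counter}

Let $G=\GU_6(q)$, with unipotent characters $\chi_\lambda$ labelled so that $\chi_6$ is trivial. By \cite[7.3]{Lu}, the cuspidal character $\chi_{321}$ occurs in $\Hc^3(\X_3,K)$, while $\chi_{2211}$, $\chi_{42}$ and $\chi_6$ occur in degrees $4$, $5$ and $6$.

Suppose that $C$ is represented by a complex adapted to some height function. Its term of degree $0$ contains $\chi_{321}$. By (R1), the reduction of $\chi_{321}$ has a composition factor $S$ of height $0$. By (R2), $S$ does not occur in the reduction of $\chi_{2211}$, $\chi_{42}$ or $\chi_6$. We contradict this with non-unipotent characters, a standard source of inequalities between decomposition numbers (see for instance \cite{DuM}).

By \cite{LS}, sending the Schur function $\mathsf{s}_\lambda$ to $\epsilon_\lambda\chi_\lambda$ turns multiplication into Lusztig induction from products of unitary groups. Here $\epsilon_\lambda=(-1)^{d}$, where $d$ is the degree of $\chi_\lambda(1)$ as a polynomial in $q$. Since the $\ell$-part of $q+1$ is at least $4$, each of the Levi subgroups
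\[ \GU_3\times\GU_1^3,\qquad\GU_2^3,\qquad\GU_3^2 \]
is the centralizer of an $\ell$-element. Their $\mathbb{F}_q$-ranks are $1$, $3$ and $2$, and that of $G$ is $3$. By the Jordan decomposition of characters, each of $\mathsf{s}_3\mathsf{s}_1^3$, $\mathsf{s}_2^3$ and $-\mathsf{s}_{21}^2$ agrees on $\ell$-regular elements with an irreducible character of $G$. The Littlewood--Richardson rule gives
\begin{align*}
\mathsf{s}_3\mathsf{s}_1^3&=\mathsf{s}_6+3\mathsf{s}_{51}+3\mathsf{s}_{42}+3\mathsf{s}_{411}+\mathsf{s}_{33}+2\mathsf{s}_{321}+\mathsf{s}_{3111},\\
\mathsf{s}_2^3&=\mathsf{s}_6+2\mathsf{s}_{51}+3\mathsf{s}_{42}+\mathsf{s}_{411}+\mathsf{s}_{33}+2\mathsf{s}_{321}+\mathsf{s}_{222},\\
\mathsf{s}_{21}^2&=\mathsf{s}_{42}+\mathsf{s}_{411}+\mathsf{s}_{33}+2\mathsf{s}_{321}+\mathsf{s}_{3111}+\mathsf{s}_{222}+\mathsf{s}_{2211}.
\end{align*}
Add the first two lines, subtract the third and insert the signs $\epsilon_\lambda$. We find that
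\[ \chi_{2211}+5\chi_{42}+2\chi_6-\big(2\chi_{321}+\chi_{33}+3\chi_{411}+5\chi_{51}\big) \]
restricts on $\ell$-regular elements to the Brauer character of a module. Hence every composition factor of the reduction of $\chi_{321}$ occurs in that of $\chi_{2211}$, $\chi_{42}$ or $\chi_6$. This contradicts the existence of $S$. \qed

\begin{thebibliography}{BeR2}\small

\bibitem[BeR1]{BeR1} R.~Bezrukavnikov and S.~Riche, \emph{A topological approach to Soergel theory}, arXiv:1807.07614.

\bibitem[BeR2]{BeR2} R.~Bezrukavnikov and S.~Riche, \emph{Modular affine Hecke category and regular centralizer}, arXiv:2206.03738.

\bibitem[BY]{BY} R.~Bezrukavnikov and Z.~Yun, \emph{On Koszul duality for Kac--Moody groups}, Represent. Theory 17 (2013).

\bibitem[BR1]{BR1} C.~Bonnaf\'e and R.~Rouquier, \emph{Cat\'egories d\'eriv\'ees et vari\'et\'es de Deligne--Lusztig}, Publ. Math. IH\'ES 97 (2003).

\bibitem[BR2]{BR2} C.~Bonnaf\'e and R.~Rouquier, \emph{Coxeter orbits and modular representations}, Nagoya Math. J. 183 (2006).

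\bibitem[BM]{BMi} M.~Brou\'e and J.~Michel, \emph{Sur certains \'el\'ements r\'eguliers des groupes de Weyl et les vari\'et\'es de Deligne--Lusztig associ\'ees}, Progr. Math. 141, Birkh\"auser, 1997.

\bibitem[ChR]{ChR} J.~Chuang and R.~Rouquier, \emph{Perverse equivalences}, preprint.

\bibitem[CDR]{CDR} D.~Craven, O.~Dudas and R.~Rouquier, \emph{The Brauer trees of unipotent blocks}, J. Eur. Math. Soc. 22 (2020).

\bibitem[CrR]{CrR} D.~Craven and R.~Rouquier, \emph{Perverse equivalences and Brou\'e's conjecture}, Adv. Math. 248 (2013).

\bibitem[DL]{DL} P.~Deligne and G.~Lusztig, \emph{Representations of reductive groups over finite fields}, Ann. of Math. 103 (1976).

\bibitem[DM]{DM} F.~Digne and J.~Michel, \emph{Representations of finite groups of Lie type}, Cambridge University Press, 1991.

\bibitem[Du1]{Du1} O.~Dudas, \emph{Coxeter orbits and Brauer trees}, arXiv:1011.5476.

\bibitem[Du2]{Du2} O.~Dudas, \emph{Coxeter orbits and Brauer trees II}, arXiv:1011.5478.

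\bibitem[Du3]{Du3} O.~Dudas, \emph{Lectures on modular Deligne--Lusztig theory}, arXiv:1705.08234.

\bibitem[DuM]{DuM} O.~Dudas and G.~Malle, \emph{Decomposition matrices for low-rank unitary groups}, Proc. London Math. Soc. 110 (2015).

\bibitem[DR]{DR} O.~Dudas and R.~Rouquier, \emph{Coxeter orbits and Brauer trees III}, J. Amer. Math. Soc. 27 (2014).

\bibitem[Et1]{Et1} A.~Eteve, \emph{Free monodromic Hecke categories and their categorical traces}, arXiv:2412.13323.

\bibitem[Et2]{Et2} A.~Eteve, \emph{Tilting representations of finite groups of Lie type}, arXiv:2412.13326.

\bibitem[Et3]{Et3} A.~Eteve, \emph{On the Brou\'e--Digne--Michel conjectures: disjointness of the cohomology groups}, arXiv:2611.16017.

\bibitem[FS]{FS} P.~Fong and B.~Srinivasan, \emph{Brauer trees in classical groups}, J. Algebra 131 (1990).

\bibitem[GW]{GW} E.~Gorsky and P.~Wedrich, \emph{Evaluations of annular Khovanov--Rozansky homology}, arXiv:1904.04481.

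\bibitem[HLM]{HLM} G.~Hiss, F.~L\"ubeck and G.~Malle, \emph{The Brauer trees of the exceptional Chevalley groups of type $E_6$}, Manuscripta Math. 87 (1995).

\bibitem[Lu]{Lu} G.~Lusztig, \emph{Coxeter orbits and eigenspaces of Frobenius}, Invent. Math. 38 (1976).

\bibitem[LS]{LS} G.~Lusztig and B.~Srinivasan, \emph{The characters of the finite unitary groups}, J. Algebra 49 (1977).

\bibitem[MV]{MV} I.~Mirkovi\'c and K.~Vilonen, \emph{Characteristic varieties of character sheaves}, Invent. Math. 93 (1988).

\bibitem[Mu]{Mu} J.~Muller, \emph{Unipotent quotients in compactified Coxeter varieties}, arXiv:2610.15278.

\bibitem[QW]{QW} H.~Queffelec and P.~Wedrich, \emph{Extremal weight projectors II}, arXiv:1803.09883.

\bibitem[Ri]{Ri} J.~Rickard, \emph{Derived categories and stable equivalence}, J. Pure Appl. Algebra 61 (1989).

\bibitem[VW]{VW} I.~Vollaard and T.~Wedhorn, \emph{The supersingular locus of the Shimura variety of $\mathrm{GU}(1,n-1)$ II}, Invent. Math. 184 (2011).

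\bibitem[Zh]{Zh} X.~Zhu, \emph{Tame categorical local Langlands correspondence}, arXiv:2504.07482.

\end{thebibliography}

\end{document}
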